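\documentclass[12pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm,amscd}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\F}{{\mathcal F}}
\newcommand{\OK}{{\mathcal O}_K}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{A short computation of singular supports\\
in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
T.~Saito determined the singular support, in the FW-cotangent bundle,
of certain sheaves trivialized by a ramified Galois covering of regular
schemes. We give a short proof of this result. The upper bound comes
from counting the dimension of a stalk. The lower bound comes from
using the covering itself as a test morphism.
\end{abstract}

Let $\OK$ be a discrete valuation ring of characteristic $0$ with
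perfect residue field $k$ of characteristic $p>0$, and let $\Lambda$ be
a finite field of characteristic $\ell\neq p$. For a regular scheme $X$
of finite type over $\OK$, Saito \cite{ANT} introduced a vector bundle
$FT^*X$ on the closed fiber, and the notion of the singular support
$SS\F\subset FT^*X$ of a constructible sheaf $\F$ of $\Lambda$-modules.

His article culminates in the following computation
\cite[Proposition 3.2.6]{ANT}. Let $\pi\colon W\to X$ be a finite
morphism of regular flat $\OK$-schemes whose reduced closed fibers are
smooth and irreducible. Suppose that $\pi$ is Galois of degree prime to
$\ell$ on the generic fiber, that it is radicial on the closed fiber,
and that its differential $d\pi$ has corank $1$ there. If $\F$ is the
extension by zero of the sheaf attached to a non-trivial irreducible
representation of the Galois group, then $SS\F$ exists and is the union
of the lines $\Ker d\pi$. Wild Kummer coverings provide examples
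\cite[Lemma 3.2.5]{ANT}. The precise statement is Theorem \ref{thm}
below, and the aim of this note is to prove it directly.

In \cite{ANT}, both inclusions rest on the compatibility of the morphism
$c_{\F,h}\colon h^*\F\otimes Rh^!\Lambda\to Rh^!\F$ with direct images
and base change (1.1.2, 1.1.4 and 1.1.8 there). The upper bound is then
deduced from a general result on proper direct images (1.1.9, 2.2.6 and
3.1.3). For the lower bound, a regular divisor of $W$, flat over $\OK$
and unramified over $X$, is constructed through each closed point of the
closed fiber (3.2.4).

We use neither these compatibilities nor the divisors. Since $\F$
vanishes on the closed fiber, so does the source of $c_{\F,h}$, and the
only question is whether its target does. The sheaf $\Lambda\oplus\F$
is a direct summand of $\pi_*\Lambda$. If the pull-back of $W$ by $h$ is
regular, then on the closed fiber the stalks of $Rh^!\pi_*\Lambda$ and
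of $Rh^!\Lambda$ both have dimension $1$, which leaves no room for
$Rh^!\F$. This gives the upper bound. For $h=\pi$, on the other hand,
no stalk of $Rh^!\F$ vanishes. This single morphism gives the lower
bound at all points. As in \cite{ANT}, we rely on the absolute purity
theorem and on the basic properties of $FT^*X$ established in \cite{FW}.

Several ideas are taken from earlier work. Splitting off $\Lambda$ from
$\pi_*\Lambda$ and comparing purity on $W$ with purity on $X$ is how
Saito shows that the extension by zero equals the derived direct image.
Lemma \ref{lmcount} carries this over to other morphisms $h$. Lemma
\ref{lmreg} is essentially a special case of
\cite[Proposition 2.2.6]{ANT}, with a direct proof. The principle that
a non-transversal morphism with one-dimensional kernel detects a line
of $SS\F$ is also from \cite{ANT}. After Saito's work \cite{SSmix} on a
relative variant, Ooe and Takeuchi \cite{OT} proved that singular
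supports always exist. They describe them by this principle
\cite[Corollary 2.7]{OT} and, for schemes smooth over the base, they give
a criterion for transversality of the same kind as Lemma \ref{lmcount}
\cite[Lemma 4.8]{OT}. We use no result of \cite{SSmix} or \cite{OT}.

\tableofcontents

\section{$\F$-transversality}\label{sF}

This section contains the cohomological part of the proof. Schemes are
noetherian, $\ell$ is invertible on them, and geometric points have
algebraically closed residue fields.

We use two standard facts on a separated morphism $h\colon Y\to X$ of
finite type. First, a cartesian diagram
\[
\begin{CD}
X'@<{h'}<<Y'\\
@VfVV@VV{f'}V\\
X@<h<<Y
\end{CD}
\]
gives an isomorphism of functors on $D^+(X',\Lambda)$
\cite[Corollaire 3.1.12.3]{DP}
\begin{equation}\label{eqbc}
Rh^!Rf_*\simeq Rf'_*Rh'^!.
\end{equation}
Second, if $X$ and $Y$ are regular, then locally on $Y$ there is an
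integer $d$ such that
\begin{equation}\label{eqpur}
Rh^!\Lambda\simeq\Lambda(d)[2d].
\end{equation}
This is Poincar\'e duality \cite[Th\'eor\`eme 3.2.5]{DP} for a smooth
morphism and Gabber's absolute purity \cite[Th\'eor\`eme 3.1.1]{purete}
for an immersion, and $h$ factors locally as an immersion into
${\mathbf A}^n_X$ followed by the projection.

\begin{df}[{\cite[Definition 1.1.5]{ANT}}]
Let $h\colon Y\to X$ be separated of finite type and $\F$ be a sheaf of
$\Lambda$-modules on $X$. Write
\[
c_{\F,h}\colon h^*\F\otimes Rh^!\Lambda\to Rh^!\F
\]
for the adjoint of
$Rh_!(h^*\F\otimes Rh^!\Lambda)\simeq\F\otimes Rh_!Rh^!\Lambda\to\F$.
The morphism $h$ is called $\F$-transversal on an open subset of $Y$ if
$c_{\F,h}$ is an isomorphism there.
\end{df}

If $\F$ is locally constant and constructible, every $h$ is
$\F$-transversal, because \'etale locally $\F=\Lambda^n$ and
$c_{\Lambda,h}$ is the identity. We need no other property of
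$c_{\F,h}$.

\begin{lm}\label{lmcount}
Let $X,Y,W$ be regular, $\pi\colon W\to X$ be finite and
$h\colon Y\to X$ be separated of finite type. Let $\F$ be a sheaf on
$X$ such that $\Lambda\oplus\F$ is a direct summand of $\pi_*\Lambda$.
Let $y$ be a geometric point of $Y$ satisfying the following conditions:

{\rm (1)} The fiber of $Y'=Y\times_XW$ over $y$ has exactly one point
$y'$.

{\rm (2)} $Y'_{\rm red}$ is regular on a neighborhood of $y'$.

\noindent
Then $(Rh^!\F)_y=0$.
\end{lm}

\begin{proof}
Let $h'\colon Y'\to W$ be the projection. By (\ref{eqbc}) and (1), we
have
\[
(Rh^!\pi_*\Lambda)_y\simeq(Rh'^!\Lambda)_{y'}.
\]
Replacing $Y'$ by $Y'_{\rm red}$ does not change the right hand side.
Hence its cohomology has total dimension $1$, by (2) and (\ref{eqpur}).
The left hand side has $(Rh^!\Lambda)_y\oplus(Rh^!\F)_y$ as a direct
summand, and $(Rh^!\Lambda)_y\neq0$ by (\ref{eqpur}). Thus
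$(Rh^!\F)_y=0$.
\end{proof}

\section{$C$-transversality}\label{sC}

In this section we recall the FW-cotangent bundle and give a criterion
for condition (2) of Lemma \ref{lmcount}. From now on $X,Y,W$ denote
schemes of finite type over $\OK$, not necessarily flat.

Fix an algebraic closure $\bar k$ of $k$. For $x\in X(\bar k)$, let
$T^*_xX$ be the $\bar k$-vector space
${\mathfrak m}/{\mathfrak m}^2$, where ${\mathfrak m}$ is the maximal
ideal of the strict local ring at $x$. A morphism $h\colon Y\to X$
induces $dh_y\colon T^*_{h(y)}X\to T^*_yY$ for $y\in Y(\bar k)$.

Let $X$ be regular. We recall the following from \cite{FW}; see also
\cite[Section 2.1]{ANT}. The sheaf $F\Omega^1_X$ of Frobenius--Witt
differentials is locally free of finite rank on the subscheme $p=0$,
which has the same underlying space as $X_k$. We write $FT^*X$ for the
associated vector bundle on $X_k$. A morphism $h\colon Y\to X$ of
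regular schemes induces a morphism
\[
dh\colon FT^*X\times_{X_k}Y_k\to FT^*Y
\]
of vector bundles. The fiber of $FT^*X$ at $x\in X(\bar k)$ is the
scalar extension of $T^*_xX$ by the Frobenius of $\bar k$, functorially
in $X$.

Since this Frobenius is bijective, we identify the $\bar k$-points of
the fiber with $T^*_xX$ by the semi-linear bijection
$v\mapsto v\otimes1$. Then the fiber of $dh$ at $y$ is $dh_y$. A closed
subset $C\subset FT^*X$ is conical if it is stable under
${\mathbf G}_m$. We write $C_x\subset T^*_xX$ for the set of its
$\bar k$-points above $x$. By the Nullstellensatz, $C\subset C'$ if and
only if $C_x\subset C'_x$ for all $x\in X(\bar k)$.

\begin{df}[{\cite[Section 2.2]{ANT}}]
Let $h\colon Y\to X$ be a morphism of regular schemes.

{\rm 1.} For a closed conical subset $C\subset FT^*X$, the morphism $h$
is called $C$-transversal if $(C\times_{X_k}Y_k)\cap\Ker dh$ lies in the
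$0$-section.

{\rm 2.} If $h$ is proper, the direct image $h_\circ FT^*_YY$ of the
$0$-section is the image of $\Ker dh$ in $FT^*X$. It is closed and
conical.
\end{df}

The points of $Y_k$ above which the condition in 1 fails form a closed
subset, namely the image of the projectivization of
$(C\times_{X_k}Y_k)\cap\Ker dh$. Hence, for $y\in Y(\bar k)$, we have
\begin{equation}\label{eqopen}
\text{$h$ is $C$-transversal near $y$}
\iff C_{h(y)}\cap\Ker dh_y\subset\{0\}.
\end{equation}

\begin{lm}\label{lmreg}
Let $\pi\colon W\to X$ be a finite surjective morphism of regular
schemes, and let $x\in X(\bar k)$ be a point with only one preimage
$w\in W(\bar k)$.

{\rm 1.} We have $\dim T^*_wW=\dim T^*_xX$.

{\rm 2.} Let $h\colon Y\to X$ be a morphism of regular schemes and
$y\in Y(\bar k)$ be a point above $x$. If
$\Ker dh_y\cap\Ker d\pi_w=0$, then $Y'=Y\times_XW$ is regular on a
neighborhood of $y'=(y,w)$.
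\end{lm}

\begin{proof}
1. Let $A$ and $B$ be the strict local rings at $x$ and $w$. Since $w$
is the only preimage, $\Spec B=W\times_X\Spec A$. This is finite and
surjective over $\Spec A$, so the regular local rings $A$ and $B$ have
the same dimension.

2. Let $R$ be the strict local ring at $y$. In the same way, the strict
local ring at $y'$ is $R'=R\otimes_AB$, and $\dim R'=\dim R$. As all the
residue fields are $\bar k$, the maximal ideals of $R$ and $B$ generate
that of $R'$. So the second arrow of the complex
\[
T^*_xX\xrightarrow{(dh_y,\,-d\pi_w)}T^*_yY\oplus T^*_wW
\longrightarrow T^*_{y'}Y'
\]
is surjective. The first arrow is injective by assumption. By 1, we get
$\dim T^*_{y'}Y'\leqq\dim T^*_yY=\dim R'$, and $R'$ is regular. The
regular locus of $Y'$ is open by \cite[Corollaire (6.12.6)]{EGA4}.
\end{proof}

\section{Micro-support}\label{sms}

\begin{df}[{\cite[Definitions 3.1.1, 3.2.1]{ANT}}]\label{dfms}
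Let $\F$ be a constructible sheaf of $\Lambda$-modules on a regular
scheme $X$. It is said to be micro-supported on a closed conical subset
$C\subset FT^*X$ if the following hold:

{\rm (a)} $C$ contains the $0$-section over ${\rm supp}\,\F\cap X_k$.

{\rm (b)} If $Y$ is regular and $h\colon Y\to X$ is separated, of finite
type and $C$-transversal, then $h$ is $\F$-transversal on a neighborhood
of $Y_k$.

\noindent
The smallest such $C$, if there is one, is the singular support $SS\F$.
\end{df}

Conditions (a) and (b) are preserved when $C$ is enlarged.

\begin{thm}[{Saito \cite[Proposition 3.2.6]{ANT}}]\label{thm}
Let $X$ be regular, flat and of finite type over $\OK$, with generic
fiber $j\colon U\to X$. Let $V\to U$ be a finite \'etale Galois covering
whose group $G$ has order prime to $\ell$. Let $\F_U$ be the sheaf on
$U$ attached to a non-trivial irreducible $\Lambda[G]$-module $M$, and
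put $\F=j_!\F_U$. Write $\pi\colon W\to X$ for the normalization in $V$.
Suppose that $W$ is regular, that $D=X_{k,{\rm red}}$ and
$E=W_{k,{\rm red}}$ are irreducible and smooth over $k$, and that
$E\to D$ is purely inseparable, possibly of degree $1$.

{\rm 1.} We have $j_!\F_U\xrightarrow{\sim}Rj_*\F_U$.

{\rm 2.} If the cokernel of
$F\Omega^1_X\otimes_{{\mathcal O}_X}{\mathcal O}_E\to
F\Omega^1_W\otimes_{{\mathcal O}_W}{\mathcal O}_E$
is locally free of rank $1$, then $SS\F$ exists and equals
$C=\pi_\circ FT^*_WW$.
\end{thm}

\begin{proof}
The morphism $\pi$ is finite and surjective. Since $D$ is normal and
$E\to D$ is purely inseparable, every geometric fiber of $\pi$ over $D$
has exactly one point.

1. By Maschke's theorem, $\Lambda\oplus M$ is a direct summand of
$\Lambda[G]$. Hence $\Lambda\oplus\F_U$ is a direct summand of
$\pi_{U*}\Lambda$, where $\pi_U\colon V\to U$ is the covering. Apply
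$j_*$. Since $X$ and $W$ are normal with dense generic fibers, we find
that $\Lambda\oplus j_*\F_U$ is a direct summand of $\pi_*\Lambda$. The
stalks of $\pi_*\Lambda$ on $D$ have dimension $1$, so $j_*\F_U=\F$.
Thus Lemma \ref{lmcount} applies to $\pi$ and $\F$.

For the closed immersion $i\colon D\to X$, the schemes $D$ and
$(D\times_XW)_{\rm red}=E$ are regular. Hence $Ri^!\F=0$ by Lemma
\ref{lmcount}. This means that $\F\to Rj_*\F_U$ is an isomorphism.

2. For $x\in X(\bar k)$ and its unique preimage $w\in W(\bar k)$, we
have
\begin{equation}\label{eqCx}
C_x=\Ker(d\pi_w\colon T^*_xX\to T^*_wW).
\end{equation}
This is a line, by Lemma \ref{lmreg}.1 and the assumption on the
cokernel.

We first show that $\F$ is micro-supported on $C$. Condition (a) holds
since $C$ contains the whole $0$-section. Let $h\colon Y\to X$ be as in
(b). By (\ref{eqCx}) and Lemma \ref{lmreg}.2, the scheme $Y\times_XW$ is
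regular near each closed point of its closed fiber, and hence near the
whole closed fiber. By Lemma \ref{lmcount}, $Rh^!\F$ vanishes on $Y_k$.
So does $h^*\F$, and $c_{\F,h}$ is an isomorphism at every point of
$Y_k$. It is an isomorphism on the generic fiber too, because $\F_U$ is
locally constant. This proves (b).

Now suppose that $\F$ is micro-supported on $C'$, and let $x$ and $w$ be
as in (\ref{eqCx}). Let $j_W\colon V\to W$ be the open immersion. Since
$\pi_U$ is \'etale and trivializes $\F_U$, assertion 1 and (\ref{eqbc})
give
\[
R\pi^!\F\simeq R\pi^!Rj_*\F_U\simeq Rj_{W*}\pi_U^*\F_U\simeq Rj_{W*}M.
\]
The stalk of ${\mathcal H}^0$ of this complex at $w$ is $M\neq0$,
whereas $(\pi^*\F)_w=0$. So $\pi$ is $\F$-transversal on no neighborhood
of $w$. By (b), it is $C'$-transversal on no neighborhood of $w$. By
(\ref{eqopen}), $C'_x$ contains a non-zero vector of the line
$\Ker d\pi_w=C_x$. Since $C'$ is conical, $C_x\subset C'_x$. This holds
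for every $x$, so $C\subset C'$.
\end{proof}

\begin{rmk}
{\rm
In \cite[Proposition 3.2.6]{ANT}, the pure inseparability of $E\to D$ is
listed only under assertion 2, but the proof of assertion 1 given there
uses it as well. It cannot simply be omitted. If $n>1$ is prime to
$p\ell$ and $\OK$ contains the $n$-th roots of unity, the $n$-th power
map of ${\mathbf G}_{m,\OK}$ satisfies the other hypotheses of
assertion 1, and $j_*\F_U$ is locally constant and non-zero.

Without this hypothesis, assertion 1 holds if and only if the inertia
group $I=\Ker(G\to{\rm Aut}\,E)$ acts non-trivially on $M$. Indeed,
purity for $E\subset W$ and the exactness of $G$-invariants show that
$R^qj_*\F_U|_D$ is $(\pi_*\Lambda_E\otimes M^I)^{G/I}(-q)$ for $q=0,1$
and is $0$ otherwise. For $q=0,1$ its generic rank is $\dim M^I$, and
$M^I$ is either $0$ or $M$ since $I$ is normal.}
\end{rmk}

\end{document}
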